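# Joint extremes of linear processes with exponential tails: exact asymptotics, hidden regular variation and universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janssen and Drees introduced stochastic volatility models whose log-volatility is a linear process with Gamma-type innovations. Their joint tails are governed by a linear program, and exact asymptotics were known when this program has a unique solution which, beyond dimension two, is also non-degenerate. We obtain exact asymptotics in every dimension without either condition. They have the form $Cx^{-\kappa}(\log x)^\gamma(\log\log x)^m$, where $\gamma$ and $m$ are read off the faces of the optimal polytope. For arbitrary exponential tails, and for continuous Lévy noise, we prove that the exponential of every Lipschitz homogeneous functional with a nontrivial rate is regularly varying. This determines the bivariate extremal dependence of non-Gaussian Matérn fields with bounded kernel. Finally, we show that on any finite window these models realize all finite joint tail exponents that a stationary time series can have.

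## 1. Introduction

Janssen and Drees [8] proposed the model
$$X_n=\sigma_nZ_n,\qquad \log\sigma_n=\sum_{i\ge0}\psi_i\xi_{n-i},\tag{1}$$
where $(Z_n)$ and $(\xi_n)$ are independent i.i.d. sequences and $\xi$ has an exponential tail. The aim was to describe returns whose extremes are asymptotically independent but still cluster. Such dependence is measured by
$$\mathbb P(X_n>x\text{ for all }n\in T)=x^{-\kappa(T)+o(1)},\tag{2}$$
where $\eta_T=1/\kappa(T)$ is the coefficient of tail dependence of Ledford and Tawn [10].

Three questions arise. What is the exact decay in (2)? Is the probability always regularly varying, as the Ledford–Tawn framework assumes? Which functions $\kappa$ can occur?

**Previous results.**

- Rootzén [14] found the marginal tail when $\mathbb P(\xi>x)\sim Kx^\beta e^{-x}$ with $\beta\ne-1$.
- Janssen and Drees [8] identified $\kappa$ as the value of a linear program. They obtained exact asymptotics for pairs, with nonnegative summable coefficients, when its solution is unique. They also realized any finite list of pairwise coefficients in $[1/2,1]$.
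- In [9] they treated any dimension $d$ and finitely many signed coefficients, provided the solution is unique and has exactly $d$ positive components. Without this condition they give logarithmic asymptotics as in (2).
- Zhang, Bolin, Engelke and Huser [17] address "the open problem" of the extremal dependence of moving averages driven by exponential-tailed Lévy noise. They compute the logarithmic coefficient for pairs of finite sums, using limit sets [11], derive its limit along mesh approximations, and treat the Ornstein–Uhlenbeck process. Opitz [12] treated indicator kernels.

The cases excluded in [9] are not exceptional. For example, its hypothesis fails for $T=\{0,1,2\}$ and all $(\psi_0,\psi_1,\psi_2)$ near $(\frac34,1,\frac34)$, because the middle constraint is slack.

**What is new.**

- Theorem 1 gives exact asymptotics, with constants, for every feasible program. It allows every $\beta$, signed coefficients and long memory.
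- Theorem 3 proves regular variation for arbitrary exponential tails and for continuous noise. Corollary 4 solves the problem of [17] for the Matérn fields themselves whenever the kernel is bounded.
- Theorem 5 characterizes the attainable functions $\kappa$.

For continuous noise we do not identify the slowly varying factor, and we do not treat unbounded kernels.

The linear program comes from [8]. The decomposition by scales in Section 3 is inspired by power counting for Feynman integrals [7, 16].

Throughout, vector inequalities are componentwise, $e_i$ is a unit vector, and $C$ is a constant that may change from line to line.

## 2. Results

### 2.1 Exact asymptotics

Consider the random vector
$$Y=\sum_j a_j\xi_j,\qquad a_j\in\mathbb R^d.\tag{D}$$
The $\xi_j$ are i.i.d. with finite variance. Either $\sum|a_j|<\infty$, or $\sum|a_j|^2<\infty$ and $\mathbb E\xi=0$.

**Assumption (Γ).** We have $\mathbb P(\xi>x)\sim Kx^\beta e^{-x}$ with $K>0$ and $\beta\in\mathbb R$, and one of the following holds:

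- (a) $a_j\ge0$ for all $j$;
- (b) $\mathbb Ee^{-\theta\xi}<\infty$ for all $\theta>0$;
- (c) $\mathbb P(-\alpha\xi>x)\sim K'x^{\beta'}e^{-x}$ for some $\alpha,K'>0$ and $\beta'\in\mathbb R$.

Each innovation gives a *column* $a_j$, with random factor $\xi_j$ and parameters $(K,\beta)$. In case (c) it gives a second column $-a_j/\alpha$, with factor $-\alpha\xi_j$ and parameters $(K',\beta')$. Relabel the columns, factors and parameters as $v_j$, $\zeta_j$ and $(K_j,\beta_j)$.

For $b\in(0,\infty)^d$ let
$$\kappa=\min\Big\{\sum_jx_j:\ \sum_jx_jv_j-z=b,\ \ x\ge0,\ z\ge0\Big\},\tag{3}$$
with $x$ finitely supported. We assume that (3) is feasible. We regard each slack $z_i$ as one more variable, with vector $-e_i$ and parameters $(1,0)$.

Call a variable *active* if it is positive in some optimal solution. We check in Section 4 that finitely many variables are active and that the optimal solutions form a polytope $\mathcal P$. We also check that there is $\lambda\ge0$ with $\lambda\cdot b=\kappa$ such that
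$$\lambda\cdot v_j\le1,\ \text{with equality iff column $j$ is active};\qquad \lambda_i=0\ \text{iff $z_i$ is active}.\tag{4}$$

For a set $S$ of variables, let $L_S$ be the span of their vectors, and put
$$K_S=\prod_{j\in S}K_j,\qquad \omega(S)=\sum_{j\in S}(\beta_j+1)-\dim L_S .$$
A *support* is the set of positive variables of a point of $\mathcal P$. Supports correspond to the nonempty faces of $\mathcal P$. Define
$$\gamma=\max\{\omega(S):S\text{ a support}\},$$
and call a support *dominant* if $\omega(S)=\gamma$. Let $m$ be the largest integer for which there is a chain $S_0\subsetneq\dots\subsetneq S_m$ of dominant supports. Let $\mathcal C$ be the set of these longest chains.

**Theorem 1.** Assume (Γ). Let $W$ be a random vector independent of the innovations, with $\mathbb Ee^{\theta\cdot W}<\infty$ for all $\theta\ge0$ near $\lambda$. Then for every $s\in\mathbb R^d$,
$$\mathbb P(Y+W>tb+s)\sim H(s)\,t^\gamma(\log t)^m e^{-\kappa t}\qquad(t\to\infty),$$
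where
$$H(s)=\frac1{m!}\sum_{(S_0,\dots,S_m)\in\mathcal C}c_0\cdots c_m\,K_{S_m}H_{S_m}(s)\in(0,\infty).\tag{5}$$

The terms of (5) are defined as follows. Given a chain, put $S_{-1}=\emptyset$ and $B_l=S_l\setminus S_{l-1}$. Let $U_l$ be the orthogonal complement of $L_{S_{l-1}}$ in $L_{S_l}$. Let $\Lambda_l:\mathbb R^{B_l}\to U_l$ be the surjection sending $u$ to the projection of $\sum u_jv_j$.

Write $d_lu$ for Lebesgue measure on a fibre of $\Lambda_l$, divided by $\det(\Lambda_l\Lambda_l^*)^{1/2}$. An empty determinant is 1, and Lebesgue measure on a point has mass 1. With $u^\beta=\prod u_j^{\beta_j}$, set
$$c_0=\int_{u>0,\ \Lambda_0u=b}u^\beta\,d_0u,\qquad c_l=\int_{u>0,\ \Lambda_lu=0,\ 1\le\sum u_j\le e}u^\beta\,d_lu\quad(l\ge1).$$

Finally, let $I_S$ be the set of coordinates whose slack is not in $S$, and let $L_S'=\{y\in L_S:y_i=0\text{ for }i\notin I_S\}$. Let $Y^S$ be $Y$ with the terms of the columns in $S$ removed. Then
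$$H_S(s)=\int_{L'_S}e^{-\lambda\cdot y}\,\mathbb P\big(y_i+Y_i^S+W_i>s_i\text{ for all }i\in I_S\big)\,dy.\tag{6}$$

A unique non-degenerate solution gives a single support, with $L_S=\mathbb R^d$. In that case (5) reduces to the formula of [9].

For model (1) and a finite $T\subset\mathbb Z$, take $a_j=(\psi_{n-j})_{n\in T}$ and $b=\mathbf 1$. Normalize so that the largest entry of the columns is 1. Let the $W_n$ be independent, each distributed as $\log Z$ given $Z>0$.

**Corollary 2.** Assume (Γ), feasibility, $\mathbb P(Z>0)>0$, and $\mathbb E(Z^+)^{\kappa+\delta}<\infty$ for some $\delta>0$. Then, for $s\in(0,\infty)^T$,
$$\mathbb P(X_n>s_nx,\ n\in T)\sim\mathbb P(Z>0)^{|T|}H(\log s)\,x^{-\kappa}(\log x)^\gamma(\log\log x)^m .$$
The vector $(X_n)_{n\in T}$ is regularly varying on $(0,\infty]^T$. Its limit measure is carried by $(0,\infty)^T$ if and only if no set $S_m$ in (5) contains a slack variable. This always holds when $|T|=2$.

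In case (a), feasibility is automatic and $\mathbb E(Z^+)^{1+\delta}<\infty$ suffices. So every model in [8, Definition 3.1] is covered, at every set of lags.

**Examples.**

1. Let $\beta=-1$, the case excluded in [8]. Suppose $0\le\psi_i\le1$, with exactly $k\ge1$ coefficients equal to 1. For $T=\{0\}$, the polytope is a simplex and every support has $\omega=-1$. Hence
$$\mathbb P(X_0>x)\sim Cx^{-1}(\log x)^{-1}(\log\log x)^{k-1}.$$

2. Let $\psi=(1,\frac12,0,\frac12)$ and $T=\{0,2\}$. The active columns are $(1,0)$, $(0,1)$ and $(\frac12,\frac12)$, and $\mathcal P=\{(u,u,2-2u):0\le u\le1\}$. The three supports have $\omega=\beta$, $2\beta$ and $1+3\beta$. Hence
$$\mathbb P(X_0>x,X_2>x)\sim Cx^{-2}\times\begin{cases}(\log x)^{1+3\beta},&\beta>-\frac12,\\ (\log x)^{-1/2}\log\log x,&\beta=-\frac12,\\ (\log x)^\beta,&\beta<-\frac12.\end{cases}$$
The critical case occurs when $2\xi$ is the square of a standard normal variable.

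### 2.2 General exponential tails and Lévy noise

Besides (D), consider
$$Y=\int_{\mathcal U}a(u)\,\mathcal M(du).\tag{C}$$
Here $\mathcal M$ is a homogeneous Lévy basis on a $\sigma$-finite space $(\mathcal U,\pi)$. Its jumps $(u,r)$ form a Poisson process of intensity $\pi\otimes\rho$, and a Gaussian part is allowed. The kernel $a:\mathcal U\to\mathbb R^d$ is bounded. Either $a\in L^1$, or $a\in L^2$ and $\mathcal M$ is centred. In model (D), let $\rho$ denote the law of $\xi$.

**Assumption (L).** For all $s$, $\rho(x+s,\infty)/\rho(x,\infty)\to e^{-s}$ as $x\to\infty$. The left tail either satisfies the analogous relation with limit $e^{-\alpha s}$, $0<\alpha<\infty$, or is lighter than every exponential. In the latter case put $\alpha=\infty$.

Let $\mathcal A$ be the compact set consisting of $0$ and the essential ranges of $a$ and $-a/\alpha$. Let $\mathcal K$ be its convex hull.

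**Theorem 3.** Assume (L), in model (D) or (C).

(i) Let $\varphi:\mathbb R^d\to\mathbb R$ be Lipschitz and positively homogeneous of degree one, with $1/\kappa:=\max_{\mathcal K}\varphi>0$. Then
$$\frac{\mathbb P(\varphi(Y)>t+s)}{\mathbb P(\varphi(Y)>t)}\to e^{-\kappa s}\qquad(s\in\mathbb R).$$
That is, $e^{\varphi(Y)}$ is regularly varying with index $-\kappa$. If $\varphi$ is nondecreasing, the same holds for $Y+W$, where $W$ is independent of the noise and has independent coordinates with $\mathbb Ee^{\theta W_i}<\infty$ for all $\theta>0$.

(ii) Take $\varphi(y)=\min_iy_i/b_i$ in (i), with $b>0$. By separation, choose $\lambda\ge0$ with $\lambda\cdot b=\kappa$ and $\lambda\cdot v\le1$ on $\mathcal K$. Suppose that every probability measure on $\mathcal A$ with mean $\ge b/\kappa$ has support spanning $\mathbb R^d$. Then
$$\frac{\mathbb P(Y>tb+z)}{\mathbb P(Y>tb)}\to e^{-\lambda\cdot z}\qquad(z\in\mathbb R^d).$$

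Part (i) covers weighted minima, order statistics and norms. It is a nonlinear multivariate form of the convolution closure theorem of Embrechts and Goldie [4]; see [1, 15] for infinitely divisible laws on the line.

**Corollary 4.** Let $Y(x)=\int_{\mathbb R^k}G(|x-u|)\,\mathcal M(du)$ be as in (C), with $\pi$ Lebesgue measure, and assume (L). Let $G>0$ be continuous with $G(0)=1$, and $C^1$ with $G'<0$ on $(0,\infty)$. Suppose that $G$ is strictly convex or that $G'(0+)=0$.

Then, for every $h\ne0$, the variables $Y(0)$ and $Y(h)$ are asymptotically independent, with coefficient of tail dependence
$$\eta(h)=\tfrac12\max_{0\le r\le|h|}\big(G(r)+G(|h|-r)\big).$$
Moreover, for all $z_1,z_2\in\mathbb R$,
$$\frac{\mathbb P(Y(0)>t+z_1,\ Y(h)>t+z_2)}{\mathbb P(Y(0)>t,\ Y(h)>t)}\to\exp\Big(-\frac{z_1+z_2}{2\eta(h)}\Big).$$

Every bounded Matérn kernel $G(r)\propto r^\nu K_\nu(r)$, $\nu>0$, is covered; here $K_\nu$ is the Bessel function. The kernel is strictly convex for $\nu\le\frac12$ and has $G'(0+)=0$ for $\nu>\frac12$. Normal inverse Gaussian and variance gamma noise satisfy (L) after scaling.

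### 2.3 Which dependence structures occur

For any stationary series with tail index one, the exponents in (2) obviously satisfy
$$\kappa(\{0\})=1,\qquad\kappa(T+1)=\kappa(T),\qquad \kappa(T)\le\kappa(T')\ \text{ for }T\subset T'.\tag{7}$$
Model (1) imposes no further constraint on a finite window.

**Theorem 5.** Fix $h_0\in\mathbb N$. Let $\kappa$ be a real function on the nonempty subsets of $\mathbb Z$ of diameter at most $h_0$, satisfying (7). Take $Z$ standard normal and $\xi$ standard exponential.

(i) Some finite real sequence $\psi$ makes model (1) satisfy (2) for all these sets.

(ii) One can take $\psi\ge0$ if and only if
$$\kappa(T)\le\sum_lw_l\,\kappa(T_l)\quad\text{whenever } w_l\ge0\text{ and }\mathbf 1_T\le\sum_lw_l\mathbf 1_{T_l}.\tag{8}$$

(iii) If $\kappa$ satisfies (7) and (8) on all finite sets, then one stationary log-volatility of type (C) realizes it on all of them at once. Likewise, every infinite sequence in $[\frac12,1]$ occurs as $(\eta_{\{0,h\}})_{h\ge1}$ for such a model.

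In each case the probabilities in (2) are regularly varying.

## 3. Power counting over a polytope

In this section $V$ is a matrix with columns $v_1,\dots,v_n$, $b>0$, and $\mathcal P=\{x\ge0:Vx=b\}$ is nonempty and bounded. Then $Vx\ne0$ for every nonzero $x\ge0$, so
$$|x|\le C|Vx|\qquad(x\ge0).\tag{9}$$
Given parameters $(K_j,\beta_j)$, define $\omega,\gamma,m,\mathcal C$ and $c_l$ as in Section 2.1. Put $f(t)=t^\gamma(\log t)^m$.

Let $\mu=\bigotimes_j\mu_j$, where the $\mu_j$ are Radon measures on $\mathbb R$ with
$$\int_{(-\infty,1]}e^{-x}\mu_j(dx)<\infty,\qquad x^{-\beta_j}\mu_j(x+\cdot)\to K_j\,\mathrm{Leb}\ \text{ vaguely as }x\to\infty.\tag{10}$$
Fix $\lambda'\in(0,\infty)^d$, and let $g(y)=\mathbf 1\{y>0\}e^{-\lambda'\cdot y}$. Define
$$\Phi_t(s)=\int g(Vx-tb-s)\,\mu(dx),\qquad \Psi_S(s)=\int\!\!\int_{L_S}g(y+V_{S^c}x-s)\,dy\,\mu_{S^c}(dx).$$

**Proposition 6.** For every $c>0$ we have $\Phi_t(s)\le C_ce^{c|s|}f(t)$ for all $s$ and all $t\ge2$. Moreover,
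$$\frac{\Phi_t(s)}{f(t)}\to\frac1{m!}\sum_{\mathcal C}c_0\cdots c_m\,K_{S_m}\Psi_{S_m}(s)\in(0,\infty).$$

We start with a lattice estimate. Let $q=\lfloor\log_2t\rfloor$. For $k\in\{1,2,\dots\}^n$, define the level sets
$$J_\ell=\{j:k_j\ge2^\ell\},\qquad\ell\ge1.$$
Call $k$ *$D$-regular* if the following hold among the levels $1,\dots,q$:

- at most $D$ levels have a set $J_\ell$ that is not a dominant support;
- $m+1$ distinct dominant supports occur, each on at least $\sqrt q$ levels.

Let $\mathcal Z(t,p)$ be the sum of $k^\beta$ over all $k$ with $|Vk-tb|\le2^p$. Let $\mathcal Z_D(t,p)$ be the part of this sum from those $k$ that are not $D$-regular.

**Lemma 7.** For $t\ge2$ and integers $p\ge1$, we have $\mathcal Z(t,p)\le C2^{Cp}f(t)$. For fixed $p$,
$$\lim_{D\to\infty}\limsup_{t\to\infty}\mathcal Z_D(t,p)/f(t)=0.$$

*Proof.* Group the vectors $k$ by their *profile* $h_j=\lfloor\log_2k_j\rfloor$, which determines the level sets.

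*The weight of one profile.* Choose a basis $B$ among the columns greedily, in decreasing order of $h_j$. Then $|B\cap J_\ell|=\dim L_{J_\ell}$ for every $\ell$. A coordinate $j\notin B$ has $2^{h_j}$ possible values. Once these are fixed, the constraint leaves at most $C2^{dp}$ choices for $k_B$. So the profile contributes at most
$$C2^{dp}\,2^{\sum_j\beta_jh_j+\sum_{j\notin B}h_j}=C2^{dp}\,2^{\sum_{\ell\ge1}\omega(J_\ell)}.\tag{11}$$

*Most level sets are supports.* Let $\ell_0$ be a large fixed integer. Suppose that $p+\ell_0\le\ell\le q$ and $J_{\ell-\ell_0}=J_\ell=:J$. Then
$$V_Jk_J=tb+w,\qquad|w|\le C2^{\ell-\ell_0}\le C2^{-\ell_0}t,$$
with $C$ independent of $\ell_0$. Thus $\operatorname{dist}(b,L_J)\le C2^{-\ell_0}$. There are finitely many sets $J$, so for large $\ell_0$ this forces $b\in L_J$.

It follows that $w\in L_J$. Hence $w=V_Ju$ with $|u|\le C|w|<2^\ell$, again for large $\ell_0$. So $(k_J-u)/t$ is a point of $\mathcal P$ with support exactly $J$.

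The sequence $(J_\ell)$ changes at most $n$ times. Therefore $J_\ell$ is a support for all but at most $p+C$ levels in $[1,q]$. Also, by (9), $J_\ell=\emptyset$ for $\ell>q+p+C$.

*Summing over profiles.* Choose $\delta>0$ such that all non-dominant supports have $\omega\le\gamma-\delta$. Suppose that exactly $D'$ levels in $[1,q]$ do not carry a dominant support. Then (11) is at most
$$C2^{Cp}\,t^\gamma\,2^{-\delta D'}.\tag{12}$$

A profile is determined by its chain of distinct level sets, together with the number of levels each occupies inside and outside $[1,q]$. There are boundedly many chains. At most $m+1$ of the sets are dominant, and their durations in $[1,q]$ add up to $q-D'$. So the number of profiles with a given $D'$ is at most
$$C(p+1)^n(D'+1)^{n+1}q^m.$$

Multiplying by (12) and summing over $D'$ proves the first claim. It also shows that the terms with $D'>D$ are negligible as $D\to\infty$.

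Finally, fix $p$ and $D$, and consider profiles with $D'\le D$ that are not $D$-regular. They have fewer than $m+1$ dominant sets, or one of duration below $\sqrt q$. For $m\ge1$ there are $O(q^{m-1/2})$ of them. For $m=0$ there are none once $t$ is large. ∎

*Proof of Proposition 6.*

**Step 1: the uniform bound.** Put $k(x)_j=\max(1,\lceil x_j\rceil)$. By (10),
$$\int_{\{k(x)=k\}}e^{\sum_jx_j^-}\mu(dx)\le Ck^\beta.$$
For $p\ge1$, let $\mathcal X_p$ be the set where
$$2^{p-1}\le1+|Vx-tb|+\sum_jx_j^-<2^p.$$
On $\mathcal X_p$ we have $|Vk(x)-tb|\le C2^p$.

We may assume $c\le\min(1,\lambda'_1,\dots,\lambda'_d)$, so that $g(y)\le e^{-c|y|}$. Then $\mathcal X_p$ contributes at most
$$Ce^{c|s|}e^{-c2^{p-1}}\mathcal Z(t,p+C)$$
to $\Phi_t(s)$. Summing over $p$ with Lemma 7 proves the bound.

Now fix $s$ and $\varepsilon>0$. The same estimate shows that, for suitable $p_0$ and $D$ and all large $t$, we lose at most $\varepsilon f(t)$ by keeping only those $x\in\bigcup_{p\le p_0}\mathcal X_p$ for which $k(x)$ is $D$-regular.

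**Step 2: localization.** For a chain in $\mathcal C$, write $S=S_m$ and
$$r_0=t,\qquad r_l=\sum_{j\in B_l}x_j\quad(1\le l\le m),\qquad r_{m+1}=1.$$
For $M>1$, let $\Omega$ be the convex set defined by
$$x_j\ge r_l/M\ \ (j\in B_l),\qquad r_l\ge r_{l+1}\log t\qquad(0\le l\le m),\tag{13}$$
$$|x_j|\le M\ \ (j\notin S),\qquad|V_Sx_S-tb|\le M.\tag{14}$$

On $\Omega$, coordinates within a block have bounded ratios; for $B_0$ this uses (9). Ratios between consecutive blocks tend to infinity, and only the coordinates outside $S$ stay bounded. So the sets $\Omega$ of different chains are disjoint for large $t$.

Take an $x$ kept in Step 1. The dominant level sets of $k(x)$ in $[1,q]$ form a chain in $\mathcal C$. Each occupies an interval of at least $\sqrt q$ levels, and at most $D$ levels of $[1,q]$ lie outside these intervals. Consequently:

- $h_j\ge q-D$ on $B_0$, and $h_j\le D$ outside $S$;
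- the $h_j$ differ by at most $D$ within each $B_l$ with $l\ge1$;
- for $j\in B_l$, the number $\min(h_j,q)$ is at least $\sqrt q$, and it exceeds every $h_{j'}$ with $j'\notin S_l$ by at least $\sqrt q$.

Since $2^{\sqrt q}/\log t\to\infty$, we get $x\in\Omega$ when $M$ is large in terms of $p_0$ and $D$, and $t$ is large. It therefore suffices to evaluate the integral over each $\Omega$, letting first $t\to\infty$ and then $M\to\infty$.

**Step 3: passing to densities.** We use a theorem of Ranga Rao [13]: weak convergence of finite measures on Euclidean space to an absolutely continuous limit is uniform over convex Borel sets.

Fix $x_{S^c}$. The function $x_S\mapsto\mathbf 1_\Omega(x)\,g(Vx-tb-s)$ takes values in $[0,1]$ and has convex superlevel sets. Every unit cube $\prod_{j\in S}(k_j-1,k_j]$ on which it is not identically zero has $\min_j k_j\ge(\log t)/M$.

By (10) and Ranga Rao's theorem, replacing $\mu_S$ by $K_Sx^\beta dx$ on such a cube causes an error $o(1)k^\beta$. This is uniform in the cube and in $x_{S^c}$. These cubes satisfy $|V_Sk-tb|\le M+C$. Lemma 7, with $k_j=1$ outside $S$, shows that the total error is $o(f(t))$.

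**Step 4: separating the scales.** Write
$$x_{B_l}=u_l+\Lambda_l^*(\Lambda_l\Lambda_l^*)^{-1}y_l,\qquad y_l\in U_l,$$
where $\Lambda_0u_0=tb$ and $\Lambda_lu_l=0$ for $l\ge1$. Then $dx_{B_l}=d_lu_l\,dy_l$.

The $U_l$-component of $y=V_Sx_S-tb$ is $y_l$ plus a linear function of the blocks $x_{B_{l'}}$ with $l'>l$. For fixed $u$, the map $(y_0,\dots,y_m)\mapsto y$ is therefore triangular with determinant one. Hence
$$dx_S=dy\prod_ld_lu_l.$$

For $|y|\le M$ we have
$$|x_{B_l}-u_l|\le C\Big(M+\sum_{l'>l}|x_{B_{l'}}|\Big).$$
By downward induction, the same holds with $u_{l'}$ in place of $x_{B_{l'}}$ on the right. So if either $x_S$ or $u$ satisfies conditions of the form (13), the ratios of their coordinates tend to 1 uniformly.

We may thus replace $x^\beta$ by $u^\beta$. The domain of $u$ is squeezed between two sets, obtained from (13) by replacing $(M,\log t)$ with $(M/2,\,2\log t)$ and with $(2M,\,\frac12\log t)$.

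Consider (13) for $u$ with parameters $(M',\Gamma)$, where $\Gamma\asymp\log t$. Let $c_l(M')<\infty$ be the integral $c_l$ restricted to $\min_j u_j\ge1/M'$ if $l=0$, and to $\min_j u_j\ge\sum_j u_j/M'$ if $l\ge1$.

By scaling, the integral over $u_0$ equals $c_0(M')t^{\omega(S_0)}=c_0(M')t^\gamma$. For $l\ge1$, the measure $u^\beta d_lu$ on the positive part of $\ker\Lambda_l$ is homogeneous of degree
$$\sum_{j\in B_l}(\beta_j+1)-\dim U_l=\omega(S_l)-\omega(S_{l-1})=0.$$
So the image of its restriction under $r_l=\sum_j u_j$ is $c_l(M')\,dr_l/r_l$. The remaining integral is
$$\int_{r_l\ge\Gamma r_{l+1},\ 0\le l\le m}\ \prod_{l=1}^m\frac{dr_l}{r_l}=\frac{(\log t-(m+1)\log\Gamma)^m}{m!}\sim\frac{(\log t)^m}{m!}.$$

Let $\Psi_S^M$ be the integral $\Psi_S$ restricted to $|y|\le M$ and $|x_j|\le M$. We have shown that all limit points of $f(t)^{-1}\int_\Omega g(Vx-tb-s)\,\mu(dx)$ lie between
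$$\frac{K_S}{m!}\Psi_S^M(s)\prod_lc_l(M/2)\qquad\text{and}\qquad\frac{K_S}{m!}\Psi_S^M(s)\prod_lc_l(2M).$$
As $M\to\infty$, both bounds increase to the asserted term.

All its factors are positive. Indeed, a point of $\mathcal P$ with support $S_l$, restricted to $B_l$, is a positive point of the relevant fibre of $\Lambda_l$, because $b\in L_{S_0}$. Also $\Psi_S(s)>0$, because $L_S$ contains the positive vector $b$. Finiteness follows from Step 1. ∎

## 4. Proofs of Theorem 1 and Corollary 2

**The linear program.** Choose finitely many columns that make (3) feasible. Since $b>0$, the set of $\lambda\ge0$ with $\lambda\cdot v_j\le1$ on these columns is bounded. Since $v_j\to0$, we can add finitely many columns so that $\lambda\cdot v_j\le\frac12$ for every such $\lambda$ and every omitted column.

The Goldman–Tucker theorem [6] says that a solvable finite linear program has a strictly complementary pair of optimal solutions. For the chosen columns, this gives $\lambda$ satisfying (4), with $\lambda\cdot b$ equal to the optimal value.

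Every feasible point of the full program satisfies
$$\sum_jx_j=\lambda\cdot b+\lambda\cdot z+\sum_j(1-\lambda\cdot v_j)x_j .$$
So the optimal points are exactly the feasible points that use only the active variables of the finite program. Let $V$ be the matrix of their vectors, including slacks. Then $\mathcal P=\{x\ge0:Vx=b\}$. It is bounded, because the column variables add up to $\kappa$ and determine the slacks.

**Tilting.** Let $J$ be the set of active columns. The two columns of one innovation cannot both satisfy $\lambda\cdot v=1$. Hence
$$Y=\sum_{j\in J}v_j\zeta_j+R,$$
and all terms are independent. For $j\in J$, let $\mu_j(dx)=e^x\,\mathbb P(\zeta_j\in dx)$. These measures satisfy (10), by (Γ).

For an active slack, let $\mu_i$ be $\delta_0$ plus Lebesgue measure on $(0,\infty)$. It satisfies (10) with parameters $(1,0)$, and
$$\mathbf 1\{y>0\}=\int\mathbf 1\{y-z>0\}e^{-(y-z)}\mu_i(dz).\tag{15}$$

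Put $\lambda_i'=\lambda_i$ if $\lambda_i>0$, and $\lambda_i'=1$ otherwise. Since $\lambda\cdot v_j=1$ on $J$ and $\lambda\cdot b=\kappa$, we obtain the identity
$$F_t(s):=\mathbb P\Big(\sum_{j\in J}v_j\zeta_j>tb+s\Big)=e^{-\kappa t-\lambda\cdot s}\,\Phi_t(s).$$

**Adding the remainder.** Let $\theta\ge0$ be near $\lambda$. For the innovations in $R$, the numbers $\theta\cdot a_j$ lie in a compact subset of $[0,1)$ in case (a), of $(-\infty,1)$ in case (b), and of $(-\alpha,1)$ in case (c). On that set, $\log\mathbb Ee^{y(\xi-\mathbb E\xi)}\le Cy^2$. The summability assumptions and Fatou's lemma give $\mathbb Ee^{\theta\cdot R}<\infty$.

The function $F_t$ is nonincreasing. To bound it, we may therefore replace $s_i$ by $\min(s_i,0)$ whenever $\lambda_i=0$. Proposition 6 then gives, for small $c>0$,
$$\frac{e^{\kappa t}F_t(s)}{f(t)}\le C\sum_\theta e^{-\theta\cdot s},\qquad\theta_i\in\{\lambda_i+c,\ (\lambda_i-c)^+\}.$$
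So dominated convergence applies, as in Breiman's lemma [2], to
$$\mathbb P(Y+W>tb+s)=\mathbb EF_t(s-R-W).$$
This gives the asserted asymptotics, with a finite positive limit, and with $H_S(s)$ replaced by $\mathbb E[e^{-\lambda\cdot(s-R-W)}\Psi_S(s-R-W)]$.

It remains to identify this expression with (6). If the slack $z_i$ belongs to $S$, then $e_i\in L_S$, and integration over $y_i$ gives 1. The other active slacks are integrated out by (15). For the columns in $J\setminus S$, the factor $e^{-x_j}$ coming from $g$ cancels the tilt. What remains is (6). ∎

*Proof of Corollary 2.* Condition on $Z_n>0$ for $n\in T$, and apply Theorem 1 with $t=\log x$. The moment condition on $W$ holds because $\lambda_i\le\kappa$. In case (a) we have $\lambda_i\le1$, since every row has an entry 1.

By (6), $H_S$ is the survival function of a measure whose $i$th coordinate is finite for $i\in I_S$ and equals $+\infty$ otherwise. This gives regular variation on $(0,\infty]^T$ and the stated criterion.

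Finally, let $|T|=2$ and suppose that $z_2$ is active. Then $\lambda_2=0$, so $\kappa=\lambda_1\le1$. All entries of the columns are at most 1, so every optimal solution has $z_2\le\kappa-1\le0$. This is a contradiction. The same argument applies to $z_1$. ∎

## 5. Proofs of Theorem 3 and Corollary 4

The idea is to sample a few jumps with probability proportional to their size, and to change each by a bounded amount. This turns a typical exceedance of $t$ into an exceedance of $t+s$, at a known cost.

### 5.1 The typical exceedance

Fix $\tau>0$. Call an innovation or jump *listed* if two conditions hold: $|a|>\tau$ at its index or location, and its value $r$ satisfies $r>1$ or, when $\alpha<\infty$, $r<-1$. The number $N$ of listed terms is bounded or Poisson.

By the quantile transform, write a listed value as $Q_+(E_i)$ or $-Q_-(E_i)/\alpha$. Here $E_i$ is standard exponential and $Q_\pm\ge0$ is nondecreasing. Inverting the relations in (L) gives
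$$Q_\pm(x+\delta)-Q_\pm(x)\to\delta\qquad(x\to\infty),\tag{16}$$
locally uniformly in $\delta$. In particular, $|Q_\pm(x)-x|\le\varepsilon x+C_\varepsilon$. We obtain
$$Y=R+\sum_{i=1}^NA_iQ_i(E_i),\qquad A_i\in\mathcal A,\quad Q_i\in\{Q_+,Q_-\}.$$
The $E_i$ are i.i.d. and independent of $R$, $N$ and the marks $(A_i,Q_i)$.

For any $\theta>0$, we have $\mathbb Ee^{\theta|R|}<\infty$ once $\tau$ is small. Indeed, the unlisted noise on $\{|a|>\tau\}$ has all exponential moments. On $\{|a|\le\tau\}$, use square integrability of $a$ and the bound $Cy^2$ for the centred cumulant function near 0.

Below we allow a constant vector, or the vector $W$ of part (i), to be added to both $Y$ and $R$. Put
$$B_t=\{\varphi(Y)>t\},\qquad E=\sum_{i\le N}E_i,\qquad\bar A=\frac1E\sum_{i\le N}E_iA_i\in\mathcal K.$$

**Lemma 8.** Let $\varepsilon>0$ be small, and let $\tau$ be small enough. Conditionally on $B_t$, we have $N/t\to0$ in probability, and with probability tending to one
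$$|E/t-\kappa|\le C\varepsilon,\qquad|\kappa\bar A-Y/t|\le C\varepsilon.\tag{17}$$
The constant $C$ does not depend on $\varepsilon$ or $\tau$.

*Proof.* We first show that
$$\mathbb P(B_t)\ge e^{-\kappa t-o(t)}.\tag{18}$$
Given $\varepsilon'>0$, choose finitely many nonzero $v_l$ in the essential ranges of $a$ and $-a/\alpha$, and numbers $x_l>0$, such that $\sum x_l<\kappa+\varepsilon'$ and $\varphi(\sum x_lv_l)>1$. In model (D), cancel opposite terms so that each innovation is used at most once.

For small $\tau$, the following event has positive probability: $|R|$ is below a fixed constant, and the list consists of one term for each $l$, with mark as close to $v_l$ as we please. Requiring also $E_l\in[x_lt,x_lt+1]$ costs a constant times $e^{-t\sum x_l}$, and it forces $B_t$ for large $t$. This proves (18).

Now $\mathbb Ee^{\theta E}<\infty$ for $\theta<1$, and $N$ has all exponential moments. By Markov's inequality and (18), the events
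$$\{E>(\kappa+\varepsilon)t\},\qquad\{|R|>\varepsilon t\},\qquad\{N>\varepsilon't\}$$
have probability $o(\mathbb P(B_t))$, for small $\tau$ and any $\varepsilon'>0$.

If $W$ is present, its upper tails are handled in the same way. For its lower tails, $\mathbb P(B_t\mid W_i=w)$ is nondecreasing in $w$. Therefore $\mathbb P(W_i<-\varepsilon't\mid B_t)\le\mathbb P(W_i<-\varepsilon't)\to0$.

Outside these events, with $\varepsilon'$ small, we have $|Y-E\bar A|\le C\varepsilon t$. Hence, on $B_t$,
$$t<\varphi(Y)\le E\varphi(\bar A)+C\varepsilon t\le E/\kappa+C\varepsilon t.$$
This gives (17). ∎

### 5.2 Moving sampled jumps

Given all the variables above, draw indices $i_1,\dots,i_n$ independently, choosing $i$ with probability $E_i/E$. Let $\delta_1,\dots,\delta_n$ be bounded measurable functions of the sampled marks $A_{i_1},\dots,A_{i_n}$.

Let $\Theta$ be the map that adds $\delta_l$ to $E_{i_l}$ for each $l$. It leaves everything else unchanged, including the sampled indices.

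**Lemma 9.** Fix $n$ and the functions $\delta_l$. Uniformly over events $F\subset\{\min_lE_{i_l}\ge L\}$, as $L\to\infty$,
$$Y\circ\Theta=Y+\sum_l\delta_lA_{i_l}+o(1)\ \text{ on }F,\qquad\mathbb P(\Theta F)=(1+o(1))\,\mathbb E\big[e^{-\sum_l\delta_l};F\big].$$

*Proof.* The first claim follows from (16). For the second, condition on $R$, $N$ and the marks. The joint density of the $E_i$ and the sampled indices is
$$e^{-E}\prod_{l=1}^n\frac{E_{i_l}}E.$$
For fixed indices, $\Theta$ is a translation. It multiplies this density by $e^{-\sum\delta_l}(1+O(1/L))$. ∎

Let $\hat A=n^{-1}\sum_lA_{i_l}$. Given $\varepsilon$, use Chebyshev's inequality to choose $n$ so that $|\hat A-\bar A|>\varepsilon$ has conditional probability at most $\varepsilon$, whatever the configuration. A sampled $E_{i_l}$ is below $L$ with conditional probability at most $LN/E$.

Let $F_t$ be the part of $B_t$ on which (17) holds, $|\hat A-\bar A|\le\varepsilon$, and $\min_lE_{i_l}\ge L$. By Lemma 8, for every fixed $L$ and all large $t$,
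$$\mathbb P(F_t)\ge(1-2\varepsilon)\mathbb P(B_t),\qquad\kappa\hat A=Y/t+O(\varepsilon)\ \text{ on }F_t.\tag{19}$$
Once the $\delta_l$ are chosen, we take $L$ so large that the errors in Lemma 9 are at most $\varepsilon$.

*Proof of Theorem 3(i).* Fix $s\in\mathbb R$ and take $\delta_l=\kappa s/n$. On $F_t$,
$$Y\circ\Theta=(1+s/t)Y+O(\varepsilon).$$
By homogeneity and the Lipschitz property, $\varphi(Y\circ\Theta)>t+s-C\varepsilon$. Lemma 9 and (19) give
$$\mathbb P(B_{t+s-C\varepsilon})\ge(1-3\varepsilon)e^{-\kappa s}\,\mathbb P(B_t)$$
for large $t$. Fix $s'<s$, let $\varepsilon\to0$, and then let $s\downarrow s'$. This yields
$$\liminf_{t\to\infty}\mathbb P(B_{t+s'})/\mathbb P(B_t)\ge e^{-\kappa s'}\qquad\text{for every }s'\in\mathbb R.$$
The same inequality for $-s'$ is the matching upper bound. ∎

*Proof of Theorem 3(ii).* The probability measures on $\mathcal A$ form a weakly compact set. By the spanning hypothesis, there are therefore $c,\varepsilon_0>0$ such that every one with mean $\ge b/\kappa-\varepsilon_0\mathbf 1$ has second-moment matrix $\succeq cI$.

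On $F_t$ we have $\hat A\ge b/\kappa-C\varepsilon\mathbf 1$. So for small $\varepsilon$, the matrix $\Sigma=\sum_lA_{i_l}A_{i_l}^{\mathsf T}$ satisfies $\Sigma\succeq cnI$. Put $\delta_l=A_{i_l}^{\mathsf T}\Sigma^{-1}z$ when this inequality holds, and $\delta_l=0$ otherwise.

On $F_t$ we then have $|\delta_l|\le C/n$ and $\sum_l\delta_lA_{i_l}=z$. Since $1-\lambda\cdot A_{i_l}\ge0$,
$$\Big|\sum_l\delta_l-\lambda\cdot z\Big|=\Big|\sum_l\delta_l(1-\lambda\cdot A_{i_l})\Big|\le C(1-\lambda\cdot\hat A)\le C\varepsilon.$$
Lemma 9 gives
$$\mathbb P(Y>tb+z-\varepsilon\mathbf 1)\ge(1-C\varepsilon)e^{-\lambda\cdot z}\,\mathbb P(Y>tb).$$
As in (i), the lower limit of the ratio in the theorem is at least $e^{-\lambda\cdot z}$, for every $z$. Applying this to $Y-z$, with shift $-z$, gives the upper bound. ∎

### 5.3 Proof of Corollary 4

Here $a(u)=(G(|u|),G(|u-h|))$. The set $\mathcal K$ is convex and symmetric under exchange of the coordinates. Hence
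$$\max_{y\in\mathcal K}\min(y_1,y_2)=\tfrac12\max_u\big(a_1(u)+a_2(u)\big).$$
Projecting a point outside the segment $[0,h]$ onto it reduces both distances. So the compact set $U^*$ of maximizers lies in this segment, and the maximum is $\eta(h)<1$.

Apply Theorem 3(i) to one coordinate and to the minimum. This gives asymptotic independence, the value of the coefficient, and the limit relation for $z_1=z_2$. Put $\lambda=(1,1)/(2\eta(h))$.

**Strictly convex $G$.** Here $U^*=\{0,h\}$. A probability measure on $\mathcal A$ with mean $\ge\eta(h)\mathbf 1$ is carried by $a(0)$ and $a(h)$, and it charges both. These vectors are linearly independent, so Theorem 3(ii) applies.

**The case $G'(0+)=0$.** It remains to show that the ratio tends to 1 for $z=(s,-s)$. We move the location of one jump instead of its size.

The endpoints are now not maximizers, since $G'(|h|)<0$. Let $e=h/|h|$. At each $u\in U^*$, the first-order condition gives
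$$\partial_ea(u)=G'(|u|)\,(1,-1)\ne0.$$
Given $\varepsilon_1>0$, we can therefore choose a bounded neighbourhood $U$ of $U^*$, with closure avoiding $0$ and $h$, and a smooth compactly supported real function $w$ such that
$$|w(u)\,\partial_ea(u)-z|\le\varepsilon_1\qquad(u\in U).$$

Sample one jump. The variable $1-\lambda\cdot A_{i_1}$ is nonnegative, and its conditional mean $1-\lambda\cdot\bar A$ is $O(\varepsilon)$ on $B_t$ under (17). It is bounded away from zero unless the jump is positive and located in $U$. So, for small $\varepsilon$ and large $t$, with probability at least $1-\varepsilon_1$ given $B_t$, the sampled jump $(u,r)$ has $u\in U$ and $r\ge L$.

Take $\tau$ so small that $\{|a|>\tau\}$ contains $U$ and the support of $w$. Move the sampled jump to $u+w(u)e/r$. For large $r$, this map is a diffeomorphism of $\{|a|>\tau\}$ onto itself, with Jacobian $1+O(1/r)$.

The locations are uniform on this set, and independent of the sizes, the sampled index and $R$. So the move changes probabilities by a factor $1+O(1/L)$. It changes $Y$ by
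$$r\big[a(u+w(u)e/r)-a(u)\big],$$
which is within $2\varepsilon_1$ of $z$ for large $L$. Thus
$$\mathbb P(Y>t\mathbf 1+z-2\varepsilon_1\mathbf 1)\ge(1-2\varepsilon_1)\,\mathbb P(Y>t\mathbf 1)$$
for large $t$.

By Theorem 3(i) for $Y-z$, removing the term $2\varepsilon_1\mathbf 1$ changes the left side asymptotically by the factor $e^{-2\varepsilon_1/\eta(h)}$. Letting $\varepsilon_1\to0$ shows that the lower limit of the ratio is at least 1. The same argument for $Y-z$ and $-z$ gives the upper bound. ∎

## 6. Proof of Theorem 5

**(i)** For each $S\subset\{0,\dots,h_0\}$ containing 0, place one translate of $S$ inside a long interval $[0,q]$. Keep these translates at distance greater than $h_0$ from each other and from the endpoints. Define
$$\psi_i=\begin{cases}1/\kappa(S),&i\text{ in the translate of }S,\\-h_0,&i\text{ elsewhere in }[0,q],\\0,&\text{otherwise.}\end{cases}$$
Case (b) of (Γ) holds, and $\max_i\psi_i=1$.

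Fix $T$ of diameter at most $h_0$. We claim that the entries of every column $(\psi_{n-j})_{n\in T}$ add up to at most $|T|/\kappa(T)$. This is clear if no entry is positive. Otherwise $T-j$ lies in $[0,q]$ and meets exactly one translate, say that of $S$. There are two cases.

- If $T-j$ is contained in this translate, all entries equal $1/\kappa(S)$. By (7), this is at most $1/\kappa(T)$.
- If not, one entry is $-h_0$. There are at most $h_0$ other entries, each at most 1, so the sum is at most 0.

Adding the constraints in (3) now gives $\sum_j x_j\ge\kappa(T)$. The column $\mathbf 1/\kappa(T)$, which comes from the translate of $T$ itself, attains this value. Corollary 2 completes the proof.

**(ii)** Replace $-h_0$ by 0 in the construction. The nonzero columns are then the restrictions to $T$ of the functions $\mathbf 1_{T_l}/\kappa(T_l)$, where $T_l$ has diameter at most $h_0$ and meets $T$. Substituting $x_l=w_l\kappa(T_l)$ turns (3) into
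$$\inf\Big\{\sum_lw_l\,\kappa(T_l):\ w\ge0,\ \ \mathbf 1_T\le\sum_lw_l\mathbf 1_{T_l}\Big\}.\tag{20}$$
Under (8), this equals $\kappa(T)$. (Condition (8) is known elsewhere as fractional subadditivity [5].)

Conversely, let $\psi\ge0$, and let $x^{(l)}$ be optimal for $T_l$. Then $\sum_lw_lx^{(l)}$ is feasible for $T$, which gives (8).

**(iii)** Let $\mathcal U$ consist of the pairs $(S,u)$, where $S\subset\mathbb Z$ is finite with minimum 0 and $u\in\mathbb Z$. Give $(S,u)$ a mass $p_S>0$, with $\sum_Sp_S|S|<\infty$. Let $\mathcal M$ be compound Poisson with standard exponential jumps, and set
$$\log\sigma_n=\int\frac{\mathbf 1_S(n-u)}{\kappa(S)}\,\mathcal M(dS,du).$$
This process is stationary.

Condition on $Z_n>0$ for $n\in T$, and apply Theorem 3(i) with $\varphi=\min$ and $W_n=\log Z_n$. The exponent is $1/\max_{\mathcal K}\varphi$. This is (20) with the $T_l$ ranging over all finite sets, so it equals $\kappa(T)$.

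For a sequence $(\eta_h)$ in $[\frac12,1]$, use only the sets $S=\{0\}$ and $S=\{0,h\}$, with $\kappa(\{0,h\})=1/\eta_h$. For $T=\{0,h\}$, the value of (20) is $\min(2,1/\eta_h)=1/\eta_h$. ∎

**Remark.** The Breiman-type theorem of [8] was extended in [3] to general linear maps of regularly varying vectors. That problem differs from ours, in which the map is linear on the logarithmic scale.
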